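\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Flat submanifolds with singularities in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete flat $n$-dimensional submanifold of $\R^N$ with $N<2n$ is a cylinder. Murata and Umehara classified the complete flat fronts in $\R^3$, where singular points are allowed, and Honda showed that no such hypersurfaces with singular points exist in higher dimensions. We treat arbitrary dimension and codimension. Complete flat fronts with singular points exist in $\R^N$ if and only if $N\ge 2n-1$. We give a representation formula for the smooth ones with degenerate Gauss map and quadratic volume growth, and prove that it yields all the real analytic ones in $\R^{2n-1}$. This classifies the real analytic complete flat fronts of codimension less than $n$. For $n\ge3$ there are examples with only one end, and examples with embedded ends that violate the four vertex theorem.
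\end{abstract}

\maketitle

\section*{Introduction}

The following theorem of Hartman \cite{Ha} extends the cylinder theorem of Hartman and Nirenberg \cite{HN}.

\begin{fact}
An isometric immersion of a complete flat $n$-manifold into $\R^N$, $N\le 2n-1$, is a cylinder: some non-zero constant vector is everywhere tangent to it.
\end{fact}

Murata and Umehara \cite{MU} showed that for surfaces in $\R^3$ a rich class appears once a compact singular set is allowed. They found a representation formula and a four vertex theorem for this class. Honda \cite{Ho} asked what happens in higher dimensions, and proved that the class is empty for hypersurfaces of dimension $n\ge3$. We study the question in the whole range $N\le 2n-1$ of Hartman's theorem, and partly beyond it.

Let $M$ be a connected $n$-manifold, $n\ge2$, and $f:M\to\R^N$ a $C^\infty$-map. Let $S$ be its set of \emph{singular points}, where $df$ is not injective. We call $f$ a \emph{frontal} if $M\setminus S$ is dense and the tangent spaces of $f$ extend to a smooth field of $n$-planes $E_x\subset\R^N$ on $M$ (cf.~\cite{I1}). The orthogonal projection $P(x)$ onto $E_x$ is the \emph{Gauss map}. A frontal is a \emph{front} if $(f,P)$ is an immersion. No orientability is assumed.

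\begin{definition}
A front is \emph{flat} if $I=df\cdot df$ is flat on $M\setminus S$. It is \emph{developable} if $\operatorname{rank}dP<n$ everywhere. As in \cite{MU}, it is \emph{complete} if $I$ agrees outside a compact set with a complete Riemannian metric on $M$. In that case $S$ is compact, and volume growth refers to such a metric.
\end{definition}

A flat front satisfies $\operatorname{rank}dP\le N-n$ (Section~1). It is therefore developable whenever $N\le2n-1$.

\medskip\noindent
{\bf Theorem A.}
{\it The Gauss map of a complete developable flat front with singular points has rank $n-1$ somewhere. Complete flat fronts of dimension $n$ with singular points exist in $\R^N$ if and only if $N\ge2n-1$.}
\medskip

The representation formula uses the following data, where $\ell>0$ and $\epsilon=\pm1$.
\begin{enumerate}
\item A unit speed curve $\xi:\R\to S^{N-1}$ with $\xi(s+\ell)=\epsilon\xi(s)$ and without inflection points, that is, $\kappa:=\xi''+\xi$ never vanishes.
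\item A function $a(s)$ with $a(s+\ell)=\epsilon a(s)$ and $\int_0^\ell a\xi\,ds=0$.
\item An isometric immersion $g:F\to\R^{N-3}$ of a closed connected flat $(n-2)$-manifold, and an isometry $\psi$ of $F$ with $g\circ\psi=Qg$.
\end{enumerate}
Here $Q$ is defined as follows. Let $V_s=\{\xi,\xi',\kappa\}^\perp$, and let $\Phi(s):\R^{N-3}\to V_s$ be isometries that are parallel, in the sense that $\Phi'(s)$ takes values orthogonal to $V_s$. Then $Q\in O(N-3)$ is the holonomy, given by $\Phi(s+\ell)Q=\Phi(s)$. We put
\[
h(s,y)=\frac{\Phi(s)g(y)\cdot\kappa'(s)}{|\kappa(s)|^2},\qquad
M=(\R\times F\times\R)\big/\,(s,y,t)\sim(s+\ell,\psi(y),\epsilon t).
\]

\medskip\noindent
{\bf Theorem B.}
{\it For any such data,
\begin{equation}\label{rep}
f(s,y,t)=\int_0^s a\xi\,ds+\Phi(s)g(y)+h\,\xi'(s)+(t-h_s)\,\xi(s)
\end{equation}
is a complete developable flat front on $M$, with singular set $\{t=0\}$ and quadratic volume growth. Conversely, every complete developable flat front with singular points and at most quadratic volume growth is of this form, up to a translation and a reparametrization.}
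\medskip

For $n=2$ the growth condition is not needed (Proposition~\ref{main}) and $F$ is a point. If also $N=3$, then \eqref{rep} is the formula of \cite{MU}. For $n\ge3$ the fronts \eqref{rep} are in general not products. Their Gauss map may also have rank less than $n-1$ on an open set, whereas in \cite{MU} such umbilic points cannot occur.

\medskip\noindent
{\bf Theorem C.}
{\it Every real analytic complete flat front of dimension $n$ in $\R^{2n-1}$ with singular points is given by \eqref{rep}.}
\medskip

Thus \emph{a real analytic complete flat front in $\R^N$, $N\le2n-1$, is either a regular cylinder or one of the fronts \eqref{rep}, and the second case occurs only for $N=2n-1$.} We do not know whether Theorem C holds for all $C^\infty$-fronts when $n\ge3$. By Theorem B, a counterexample would have more than quadratic volume growth.

We call a singular point of \eqref{rep} a \emph{cuspidal edge} if $\ker df$ is transversal to $S$ there. For surfaces in $\R^3$ this is the criterion of \cite{KRSUY}. When $\epsilon=1$ and $N$ is odd, we call $\xi$ \emph{convex} if every non-zero linear function has at most $N-1$ zeros on it per period, counted with multiplicity.

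\medskip\noindent
{\bf Theorem D.}
{\it Let $f$ be given by \eqref{rep}.
\begin{enumerate}
\item If $g$ is an embedding and $\xi$ induces an embedding of $\R/\ell\Z$ into $\R P^{N-1}$, then $f$ is an embedding outside a compact set.
\item For each $n\ge3$ there are real analytic examples in $\R^{2n-1}$ with embedded ends whose singular points are all cuspidal edges. There are also examples with only one end.
\item If $\xi$ is convex, then for at least $N+1$ values of $s\in\R/\ell\Z$ the set $\{s\}\times F\times\{0\}$ contains a point that is not a cuspidal edge. If $\psi(y)=y$, then the closed curve $s\mapsto(s,y,0)$ contains at least $N+1$ such points.
\end{enumerate}}
\medskip

By \cite{MU}, neither phenomenon in (2) occurs for surfaces in $\R^3$. Part (3) is a form of their four vertex theorem that does survive.

In higher codimension there are in general no parallel fronts with which to remove singular points. Our substitute is the distance comparison behind Hartman's theorem. We show that it can be carried across the singular set, along those lines that are tangent to the critical values of the developing map. This produces complete straight lines in regions where the Gauss map is too degenerate to detect them.

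Section 1 collects local facts. Theorem A is proved in Section 2, Theorem B in Sections 3 and 4, Theorem C in Section 5, and Theorem D in Section 6.

We mention some related work. Ishikawa \cite{I2} studies tangent surfaces in higher codimension and their parallels. Raffaelli \cite{Ra} gives the local classification of submanifolds whose Gauss map has rank one. Formula \eqref{rep} is akin to the partial tubes of Carter and West \cite{CW}.

\section{Flat submanifolds as wave fronts}

Let $f$ be a flat front. For $X\in T_xM$ put $\beta_X=dP(X)|_{E_x}:E_x\to E_x^\perp$. Then $\beta_X=0$ if and only if $dP(X)=0$. For $v,w\in E_x$ we have
\begin{align}
\beta_X\,df(Y)&=\beta_Y\,df(X),\label{sym}\\
\beta_Xv\cdot\beta_Yw&=\beta_Yv\cdot\beta_Xw.\label{gauss}
\end{align}
The first identity is the derivative of $P\,df=df$. The second says that the connection $P\circ d$ on $E$ is flat; it holds on $M\setminus S$, and hence on $M$.

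At a regular point we identify $T_xM$ with $E_x$. Then $\alpha(X,Y)=\beta_XY$ is the second fundamental form, and $\alpha(X,Y)\cdot\alpha(Z,W)$ is symmetric in all four arguments. Hence, for a vector $X$ and subspaces $A,B$,
\begin{equation}\label{orth}
\alpha(X,X)=0\ \Rightarrow\ dP(X)=0,\qquad
\alpha(A,B)=0\ \Rightarrow\ \alpha(A,A)\perp\alpha(B,B).
\end{equation}

\begin{fact}[Cartan \cite{Ca}; see also \cite{Mo,DT}]\label{cartan}
Let $\alpha$ be a symmetric bilinear map on $\R^m$ with values in a Euclidean space. Suppose that $\alpha$ has trivial kernel and that $\alpha(X,Y)\cdot\alpha(Z,W)$ is totally symmetric. Then the values of $\alpha$ span a space of dimension at least $m$. If the dimension is $m$, then $\alpha=\sum_{i=1}^m\omega_i\otimes\omega_i\,A_i$ with linearly independent covectors $\omega_i$ and orthonormal vectors $A_i$, which are unique up to order and the signs of the $\omega_i$.
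\end{fact}

It follows that $\operatorname{rank}dP\le N-n$ at regular points, and so everywhere.

The \emph{lift metric} $I_\#=df\cdot df+dP\cdot dP$ is Riemannian. On the universal cover $\tilde M$ choose parallel isometries $\iota_x:\R^n\to E_x$, so that $d\iota(X)=\beta_X\iota$. There is a \emph{developing map} $\phi:\tilde M\to\R^n$ with $df=\iota\,d\phi$. It is a local isometry for $I$ at regular points. Let $\lambda$ be its Jacobian with respect to $I_\#$. The function $\lambda^2$ descends to $M$, and its zero set is $S$.

A curve $\gamma$ is a \emph{ruling} if $P\circ\gamma$ is constant and $f\circ\gamma$ is a straight line of unit speed. It is \emph{complete} if it is defined on $\R$. Rulings are geodesics of $I_\#$, and limits of rulings are rulings. We write $e=df(\gamma')$ for the direction of $\gamma$. For a lift to $\tilde M$, the vector $\theta=d\phi(\gamma')$ is constant too. By \eqref{sym}, along a ruling
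\begin{equation}\label{null}
\beta_Xe=0\quad\text{for all }X.
\end{equation}

The next lemma is the version for fronts of the classical completeness of the relative nullity foliation (cf.~\cite{DT}).

\begin{lemma}\label{massey}
Suppose that $I_\#$ is complete and that the maximal rank $r$ of $dP$ is less than $n$. Let $U$ be the open set where this rank is attained. Then $f$ maps each leaf of $\ker dP$ in $U$ isometrically onto an affine $(n-r)$-plane.
\end{lemma}

\begin{proof}
The space $Z=\{v\in E:\beta_Xv=0\text{ for all }X\}$ depends only on the image of $dP$, so it is constant along leaves. By \eqref{sym} it contains $df(\ker dP)$, with equality at regular points. Thus $df(\ker dP)$ is constant on each plaque that contains a regular point, and by continuity on every plaque. So $f$ maps each leaf locally isometrically into an affine $(n-r)$-plane, and the geodesics of the leaves are rulings.

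It remains to show that such a geodesic $\gamma$ cannot leave $U$. Suppose $\gamma([0,t_1))\subset U$. Embed $\gamma$ in a family $\Psi(z,t)$ of geodesics tangent to $\ker dP$ at $t=0$, with $z$ in a transversal to the leaves. At $\gamma(t)$, $t<t_1$, the derivative $\partial_z(P\circ\Psi)$ is independent of $t$ and has rank $r$. By continuity the same holds at $t_1$. Hence $\gamma(t_1)\in U$.
\end{proof}

\section{Completeness}

In this section $f$ is a complete developable flat front. Then $I_\#$ is complete. Choose a compact set outside of which $I$ agrees with a complete metric, and $R$ such that $|f|<R$ on that set. If $|f(x)|>R+1$, then the exponential map of $I$ at $x$ immerses the Euclidean unit ball isometrically. Unless otherwise stated, a complete ruling is parametrized by $t=f\cdot e$. Then $|f(\gamma(t))|\ge|t|$, and its singular points satisfy $|t|<R$.

The following is the comparison with a straight line that underlies the cylinder theorem. The point is that it uses regularity only near the two ends of the line.

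\begin{lemma}\label{hartman}
Let $\gamma$ be a complete ruling in $\tilde M$ with directions $\theta$ and $e$, and let $L\ge R+3$. Let $c$ be a compact arc in $\tilde M$ with $d\phi(c')=\theta$ and with finitely many singular points. Suppose that its initial and terminal points lie within distance $1/2$ of $\gamma(-L)$ and $\gamma(L)$ respectively. Then $c$ is part of a complete ruling with directions $\theta$ and $e$.
\end{lemma}

\begin{proof}
Normalize $\phi(\gamma(t))=t\theta$, and put $u=f\cdot e-\phi\cdot\theta$. The tubes of radius $1$ around $\gamma([L-1,\infty))$ and $\gamma((-\infty,1-L])$ are Euclidean half cylinders. For $x$ and $\gamma(t)$ in the same tube,
\[
|f(x)-f(\gamma(t))|\le|\phi(x)-t\theta|.
\]
Letting $t\to\pm\infty$, we find $u\ge0$ on the forward tube and $u\le0$ on the backward tube.

Prolong $c$ by straight rays inside the two tubes. Along $c$ we have $u'=\iota\theta\cdot e-1\le0$. Hence $u\equiv0$ and $df(c')=\iota\theta=e$. At regular points this gives $\alpha(c',c')=0$, so $P\circ c$ is constant by \eqref{orth}.
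\end{proof}

\begin{proposition}\label{regline}
If some complete ruling misses $S$, then $S$ is empty.
\end{proposition}

\begin{proof}
Let $\theta,e$ be the directions of a lift of this ruling. Let $\Omega\subset\tilde M$ be the union of all regular complete rulings with these directions. By Lemma~\ref{hartman}, $\Omega$ is open.

The flow along the rulings in $\Omega$ translates $f$ and preserves $P$. So it preserves $I$ and $I_\#$, and $\lambda^2$ is constant on each ruling in $\Omega$. A point of $\overline\Omega$ lies on a limit ruling, on which $\lambda^2$ is again constant. That ruling has regular points, so it is regular. Hence $\Omega=\tilde M$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $r\le n-2$, a leaf in Lemma~\ref{massey} is mapped onto an affine plane of dimension at least two. This plane contains a line missing the ball of radius $R$, so $S=\emptyset$ by Proposition~\ref{regline}. Therefore $S\neq\emptyset$ implies $r=n-1$. In particular, a complete flat front with $N\le2n-2$ has no singular points.

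For $N\ge2n-1$ we use Proposition~\ref{direct} below. Take for $\xi$ a small circle in $S^2\subset\R^3$, take $a=0$, and let $g$ be a product of $n-2$ circles.
\end{proof}

From now on $S\neq\emptyset$. Then $U=\{\operatorname{rank}dP=n-1\}$ is foliated by complete rulings, and any ruling that meets $U$ is one of its leaves. Every complete ruling meets $S$. Hence \emph{the space $\mathcal R$ of oriented complete rulings is compact.}

\begin{lemma}\label{frame}
Let $\gamma$ be a ruling in $U$. There are variation fields $Y_1,\dots,Y_{n-1}$ of the family of rulings, a basis $w_1,\dots,w_{n-1}$ of $E\cap e^\perp$, and numbers $t_1,\dots,t_d$, $d\ge1$, such that
\begin{equation}\label{jac}
df(Y_i)=(t-t_i)w_i\quad(i\le d),\qquad df(Y_j)=w_j\quad(j>d),
\end{equation}
and the $dP(Y_i)$, $1\le i\le n-1$, are constant and orthonormal. The number $d$ is locally constant on $U$.
\end{lemma}

\begin{proof}
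Let $C$ be the covariant derivative of the unit ruling field at a regular point $\gamma(t_0)$, viewed as an endomorphism of $E\cap e^\perp$. Let $Y$ be a variation field, normalized by $df(Y)\perp e$. Then $dP(Y)$ is constant and
\[
df(Y(t))=(1+(t-t_0)C)\,Y(t_0).
\]
Applying \eqref{sym} for all $t$ gives $\alpha(CX,Y)=\alpha(X,CY)$. So $C$ is self-adjoint for the form
\[
dP(X)\cdot dP(Y)=2\,\alpha(X,Y)\cdot\operatorname{tr}\alpha,
\]
which is positive definite on $E\cap e^\perp$. An orthonormal eigenbasis gives \eqref{jac}, the non-zero eigenvalues being $1/(t_0-t_i)$.

The singular points of $\gamma$ are exactly the $\gamma(t_i)$, so $d\ge1$. Since $|t_i|<R$, the non-zero eigenvalues stay away from $0$ as $\gamma$ varies. Hence $d$ is locally constant.
\end{proof}

We call $d$ the \emph{type} of $\gamma$. By \eqref{jac}, the rulings near one of type $d$ sweep out a volume at least $c\rho^{d+1}$ within distance $\rho$, for some $c>0$ and all large $\rho$. So \emph{if the volume growth is at most quadratic, or if $n=2$, then every ruling in $U$ has type $1$.}

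\section{A representation formula}

\begin{proposition}\label{direct}
The map \eqref{rep} is a complete developable flat front on $M$ with singular set $\{t=0\}$ and quadratic volume growth. At singular points, $\ker df$ is spanned by $\partial_s-b\,\partial_t$, where $b=a-h-h_{ss}$.
\end{proposition}

\begin{proof}
We have $h(s+\ell,\psi(y))=\epsilon h(s,y)$, so $f$ descends to $M$. Since $\Phi$ is parallel, $\Phi'g=-h\kappa$. Hence
\begin{equation}\label{df}
f_s=b\xi+t\xi',\qquad f_t=\xi,\qquad d_yf=\Phi\,dg+(d_yh)\xi'-(d_yh_s)\xi.
\end{equation}
Thus $f$ is a frontal with $E=\operatorname{span}(\xi,\xi')\oplus\Phi\,dg(TF)$, and its singular set and kernel are as stated. We have $dP(\partial_t)=0$ and $\beta_{\partial_s}\xi'=\kappa\ne0$, so $f$ is a developable front.

Put
\[
\zeta=\int_0^sa(u)e^{iu}du+(t-h_s+ih)e^{is}\in\C.
\]
By \eqref{df},
\begin{equation}\label{metric}
I=|d\zeta|^2+|dg|^2.
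\end{equation}
At regular points $(\zeta,y)$ is a local diffeomorphism into $\C\times F$, so $f$ is flat. The map $f$ is proper and $S$ is compact, so $f$ is complete. The volume element is $|t|\,ds\,dt\,d\mathrm{vol}_F$, which gives quadratic growth.
\end{proof}

\section{Continuation of rulings across the singular set}

In this section we prove the following proposition, which completes the proof of Theorem B.

\begin{proposition}\label{main}
Let $f$ be a complete developable flat front with singular points. If some ruling in $U$ has type $1$, then $f$ is given by \eqref{rep}.
\end{proposition}

We call a complete ruling $\gamma$ \emph{simple} if $\lambda\circ\gamma$ has exactly one zero and this zero is simple. A ruling in $U$ is simple if and only if it has type $1$. The next lemma is the key step. It assumes nothing about the rank of $dP$.

\begin{lemma}\label{chart}
Let $\gamma$ be a simple ruling in $\tilde M$ with directions $\theta_0$ and $e_0$. There is a smooth family of arcs $\Gamma(\theta,y)$, with $\theta\in S^{n-1}$ near $\theta_0$ and $y\in\R^{n-2}$ near $0$, and a set $\Theta\ni\theta_0$, with the following properties.
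\begin{enumerate}
\item The arc $\Gamma(\theta_0,0)$ is part of $\gamma$. The map $\phi$ sends $\Gamma(\theta,y)$ into a line of direction $\theta$, and for fixed $\theta$ this line depends immersively on $y$.
\item The complete rulings near $\gamma$ are exactly the prolongations of the $\Gamma(\theta,y)$ with $\theta\in\Theta$ and $y$ arbitrary. They are simple.
\item The direction $e(\theta)$ of such a ruling is independent of $y$, and $e(\theta)\ne e_0$ if $\theta\ne\theta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\phi(\gamma(t))=t\theta_0$, and let $\gamma(t_*)$ be the singular point. Fix $L=R+4$. Near $\gamma([-L,L])$ take coordinates $(x,t)$ with $t=\phi\cdot\theta_0$ and $\gamma=\{x=0\}$. Let $G_\theta$ be $\phi$ followed by the projection onto $\theta_0^\perp$ along $\theta$. We look for graphs $x=x(t)$ on which $G_\theta$ is constant.

The function $\det\partial_xG_{\theta_0}(0,t)$ has a simple zero at $t_*$ and no other zero. So near $(0,t_*)$ we may use $n-2$ components $y$ of $G_\theta$ as coordinates, and write
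\[
G_\theta=(\chi(x_1,t;y,\theta),\,y).
\]
For $(y,\theta)=(0,\theta_0)$ the function $\chi$ vanishes on $x_1=0$, and $\partial_{x_1}\chi(0,t)$ has a simple zero at $t_*$. Thus $(0,t_*)$ is a non-degenerate saddle of $\chi$.

By the Morse lemma with parameters, $\chi(\,\cdot\,;y,\theta)$ has a unique nearby critical point. The level set through it consists of two transversal arcs, which depend smoothly on $(y,\theta)$. One of them is a graph over $t$ close to $x_1=0$. Away from $t_*$ the inverse function theorem continues this graph to $[-L,L]$. This defines $\Gamma(\theta,y)$ and proves (1). The function $\lambda$ has exactly one zero on $\Gamma(\theta,y)$, and it is simple.

A complete ruling near $\gamma$ with direction $\theta$ is a graph, $C^1$-close to $\gamma$, on which $G_\theta$ is constant. Along it $\partial_{x_1}\chi$ changes sign. Where $\partial_{x_1}\chi=0$ we also have $\partial_t\chi=0$, because $\chi$ is constant on the graph. So the ruling passes through the critical point and contains some $\Gamma(\theta,y_0)$. By Lemma~\ref{hartman}, every $\Gamma(\theta,y)$ then prolongs to a complete ruling with the same direction $e(\theta)$. Taking for $\Theta$ the set of directions that occur, we obtain (2) and the first part of (3).

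Finally, by \eqref{null} the differential of $x\mapsto\iota_x\theta_0$ vanishes on $\gamma$. At the terminal point of $\Gamma(\theta,0)$ we therefore have
\[
e(\theta)=\iota\theta=e_0+\iota(\theta-\theta_0)+O(|\theta-\theta_0|^2).
\]
This proves the rest of (3).
\end{proof}

Suppose that near $\theta_0$ the set $\Theta$ is a smooth arc $\theta(s)$ of unit speed. Put $\xi(s)=e(\theta(s))$. The nearby rulings form a smooth family with parameters $(s,y)$. Let $Y$ and $Y_j$ be the variation fields in the directions $s$ and $y_j$. Differentiating $\xi=\iota\theta$ and using \eqref{null}, we get
\begin{equation}\label{xi}
\xi'=\iota\theta',\qquad \beta_{Y_j}\xi'=0,\qquad \xi''=\iota\theta''+\nu,\quad\text{where }\nu:=\beta_Y\xi'.
\end{equation}
In particular $|\nu|^2=|\xi''|^2-|\theta''|^2$ is independent of $y$.

We call a simple ruling \emph{good} if $\Theta$ is such an arc and $\nu\ne0$. In the chart of Lemma~\ref{chart}, goodness depends only on $\theta$. The good rulings form an open subset $\mathcal G$ of $\mathcal R$, which is a manifold with local coordinates $(s,y)$.

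\emph{A ruling of type $1$ in $U$ is good.} Indeed, the nearby rulings lie in $U$, and their direction map has constant rank one. Moreover $\nu$ is a non-zero multiple of $\alpha(w_1,w_1)$ at regular points, and this is non-zero by \eqref{orth}.

\begin{lemma}\label{good}
Along a good ruling, the vectors $\xi,\xi',df(Y_j)$ form a basis of $E$, and the fields $\gamma',Y,Y_j$ form a frame of $TM$. Every limit of good rulings is simple.
\end{lemma}

\begin{proof}
By Lemma~\ref{chart}, the vectors $df(Y_j)$ are constant along $\gamma$ and independent modulo $\xi$. Suppose that $\xi'=df(X)$ with $X$ in the span of $\gamma'$ and the $Y_j$. Then $\beta_X\xi'=0$ by \eqref{xi}, and $\nu=\beta_Xdf(Y)$ by \eqref{sym}. By \eqref{gauss},
\[
|\nu|^2=\beta_Y\xi'\cdot\beta_Xdf(Y)=\beta_X\xi'\cdot\beta_Ydf(Y)=0,
\]
a contradiction. This proves the first claim.

Since $df(Y)$ is a constant vector plus $t\xi'$, we can subtract from $Y$ a constant combination of $\gamma'$ and the $Y_j$ to get a field $K$ with
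\[
df(K)=(t-t_*)\xi',\qquad \beta_K\xi'=\nu\neq0.
\]
So $\gamma',K,Y_j$ is a frame. Computing the Gram determinants of $I$ and $I_\#$ in it, we find
\begin{equation}\label{lam}
\lambda^2\,p(t)=(t-t_*)^2
\end{equation}
for a polynomial $p$ of degree at most two.

Now let good rulings converge. We may assume that $t_*$ converges. The polynomials $p$ converge, since their values for $|t|>R$ do. So \eqref{lam} holds on the limit ruling, and $\lambda$ vanishes at $t_*$ because $S$ is closed. By \eqref{lam} this zero is simple and is the only one.
\end{proof}

We call the leaves of the foliation of $\mathcal G$ by the sets $s=\text{const}$ the \emph{fibres}.

\begin{lemma}\label{fibre}
The fibres are compact. Each component $W$ of $\mathcal G$ is a fibre bundle over a connected $1$-manifold with arc length $s$. The vector $\kappa=\xi''+\xi$ equals $\nu$, so it is non-zero and normal to $E$.
\end{lemma}

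\begin{proof}
Let rulings $\gamma_k$ in one fibre converge to $\gamma\in\mathcal R$. Then $\gamma$ is simple and has the same direction $e_0$. In the chart at $\gamma$, Lemma~\ref{chart}(3) shows that $\gamma_k=\Gamma(\theta_0,y_k)$ for large $k$. So $\gamma$ is good and lies in the same plaque as these $\gamma_k$. This proves compactness.

The germ of the arc $\xi(s)\subset S^{N-1}$ is locally constant along a fibre, hence constant. Near the fibre, $\xi$ is thus a submersion onto one arc, and Ehresmann's theorem gives the bundle structure.

Let $\sigma$ be the image under $f$ of the singular point of a ruling; it depends smoothly on the ruling. At a maximum of $\sigma\cdot\kappa$ on a fibre, $\kappa$ is orthogonal to $\xi$, $\xi'$ and all $df(Y_j)$. So $\kappa=\nu$ there. Now $\nu$ is the normal component of $\kappa$, and $|\nu|$ is constant on the fibre. Hence $\kappa=\nu$ on the whole fibre.
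\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Let $W$ be a component of $\mathcal G$, which is non-empty by hypothesis. Reparametrize each ruling so that its singular point is at $t=0$. We get a map $\Psi:W\times\R\to M$ with $f\circ\Psi=\sigma+t\xi$. By Lemma~\ref{good} it is a local diffeomorphism. By the same lemma there is a unique lift $\partial_s$ to $W$ of the unit field of the base such that $\sigma_s\in\R\xi$. Its flow identifies $W$, pulled back to the universal cover $J$ of the base, with $J\times F$, where $F$ is a fibre.

\emph{Step 1: the formula.} Fix $y_0\in F$ and put $q=\sigma(s,y)-\sigma(s,y_0)$. Since $\kappa$ is normal to $E$, we have $q\cdot\kappa=0$. Write $q=v+h\xi'+c\xi$ with $v\in V_s$, and recall that $q_s\in\R\xi$.
\begin{itemize}
\item The $V_s$-component of $q_s$ vanishes, so $v=\Phi(s)g(y)$ for some map $g:F\to\R^{N-3}$.
\item The $\xi'$-component of $q_s$ vanishes, so $c=-h_s$.
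\item Differentiating $q\cdot\kappa=0$ gives $q\cdot\kappa'=0$. Since $\xi\cdot\kappa'=0$ and $\xi'\cdot\kappa'=-|\kappa|^2$, we get $h=v\cdot\kappa'/|\kappa|^2$.
\end{itemize}
Thus, up to a translation, $f\circ\Psi$ has the form \eqref{rep} on $J\times F\times\R$. By Lemma~\ref{good}, $g$ is an immersion. The identity \eqref{metric} holds, and shows that $g$ induces a flat metric.

\emph{Step 2: $W$ is compact.} Otherwise the base is an interval. Let $s_k$ tend to one of its ends. Choose $y_1\in F$ maximizing $|g|$. At $y_1$ the second fundamental form of $g$ has trivial kernel, so the Gauss map $P_g$ of $g$ is an immersion there. (If $n=2$, there is nothing to choose.)

For each $s$, the function $h(s,\cdot)$ is a linear functional of $g$, and $|h|\le|q|\le2R$. These functionals are therefore bounded on the linear span of $g(F)$, uniformly in $s$. Hence $d_yh$ is uniformly bounded.

At $x_k=\Psi(s_k,y_1,0)$ consider the vectors $X_j=\partial_{y_j}+h_{sy_j}\partial_t$. By \eqref{df},
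\[
df(X_j)=\Phi\,\partial_jg+h_{y_j}\xi',\qquad dP(X_j)=\Phi\,(\partial_jP_g)\,\Phi^{T}.
\]
So the $X_j$ are bounded for $I_\#$, and the $dP(X_j)$ have a fixed non-degenerate Gram matrix. Let $K$ span $\ker df$ at $x_k$, with $|dP(K)|=1$. The map $\beta_K$ takes values in $\R\kappa$, whereas $\beta_{X_j}$ takes values in $V_{s_k}$. So $dP(K)\perp dP(X_j)$. It follows that $dP$ has rank $n-1$ at every limit point of the $x_k\in S$.

A subsequence of the rulings $(s_k,y_1)$ therefore converges to a ruling in $U$. This ruling is simple by Lemma~\ref{good}, so it has type $1$ and is good. Hence it lies in $W$. This contradicts the choice of the $s_k$.

\emph{Step 3: conclusion.} Now $\Psi$ is a proper local diffeomorphism, and so a finite covering. Along a complete ruling of $f\circ\Psi$ the coordinate $s$ is constant, since $\beta_X\xi'=ds(X)\kappa$. Then $g$ is affine and bounded along it, so $y$ is constant. Thus the $t$-lines are the only complete rulings of $f\circ\Psi$, and each point of $M$ lies on exactly one unoriented complete ruling.

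Consequently, either $\Psi$ is a diffeomorphism, or it has degree two and reversal of orientation is an involution of $W$. In the second case the involution sends $\xi$ to $-\xi$. It therefore acts on the base circle as an isometry without fixed points, that is, as a half turn, and it preserves $\partial_s$. In both cases $M$ is the quotient of $\R\times F\times\R$ by a map
\[
(s,y,t)\mapsto(s+\ell,\psi(y),\epsilon t),
\]
with $\xi(s+\ell)=\epsilon\xi(s)$ and $\sigma(s+\ell,\psi(y))=\sigma(s,y)$.

Comparing $V_s$-components gives $g\circ\psi=Qg+\text{const}$, so $\psi$ is an isometry. Finally, replace $\sigma(s,y_0)$ by the mean $\bar\sigma(s)$ of $\sigma(s,\cdot)$ over $F$. This subtracts from $g$ its mean, after which $g\circ\psi=Qg$. The curve $\bar\sigma$ is $\ell$-periodic and satisfies $\bar\sigma'=a\xi$ for some function $a$. This gives all the required data.
\end{proof}

\section{Real analytic flat fronts}

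We use two known theorems.

\begin{fact}[Eschenburg and Schroeder \cite{ES}]\label{ends}
A flat end of a complete Riemannian $n$-manifold has a neighborhood isometric to $(Y\times\R^{n-m})/\Gamma$. Here $Y$ is a flat $m$-manifold with boundary, and $\Gamma$ is a discrete group of isometries that preserves the product structure and has compact quotient on $\partial Y\times\R^{n-m}$. If $m\ge3$, then $Y$ is the complement of an open ball in $\R^m$.
\end{fact}

\begin{fact}[Haefliger \cite{Hae}]\label{haef}
A closed simply connected real analytic manifold carries no real analytic foliation of codimension one.
\end{fact}

\begin{proof}[Proof of Theorem C]
Let $M$, $f$ and $P$ be real analytic, $N=2n-1$, and $S\ne\emptyset$. Then $U$ is dense and has full measure. Let $d$ be the largest type of a ruling in $U$. By Proposition~\ref{main} it suffices to show that $d=1$. Suppose that $d\ge2$.

\emph{Step 1: each regular point lies on exactly one complete ruling.} Existence follows by taking limits of rulings in $U$. Suppose that two distinct rulings meet at a regular point $x$. In flat coordinates near $x$, the map $f$ is $1$-Lipschitz and agrees with an affine isometry on two segments. It then agrees with that isometry on their convex hull. So all directions in the plane $\Pi$ spanned by the two segments are directions of rulings.

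By analyticity, the exponential map of $I_\#$ on $\Pi$ is mapped by $f$ isometrically onto an affine plane, and $P$ is constant on it. A distant line in $\Pi$ then contradicts Proposition~\ref{regline}. This proves uniqueness. It follows that the unit ruling field $T$, defined up to sign, is continuous on $M\setminus S$.

\emph{Step 2: the ends.} Take an end into which a ruling of type $d$ runs, and write it as in Fact~\ref{ends}. Let $H$ be the parallel subbundle tangent to $Y$. We work far out in this end.

There, one half of each ruling stays in the end. Its distance from the boundary grows at unit rate, because $f$ is $1$-Lipschitz and bounded on the boundary. That distance depends only on the $Y$-component. So $T\in H$. The vectors $w_1,\dots,w_d$ of Lemma~\ref{frame} lie in the image of $\nabla T$, and hence in $H$. Therefore $m\ge d+1\ge3$, and the end has volume growth of order $\rho^m$.

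On the other hand, every point lies on a complete ruling that meets $S$. So $f$ is proper, and $\{|f|=R+1\}$ is a compact hypersurface crossed transversally by the rulings. On it the eigenvalues $1/(t-t_i)$ of $\nabla T$ have absolute value at most $1$, and at most $d$ of them are non-zero. Since $U$ has full measure, the volume of $\{R+1\le|f|\le\rho\}$ is $O(\rho^{d+1})$. Hence $m=d+1$.

The field $T$ is given on $U$ by minors of $\alpha$, so $\operatorname{rank}\nabla T<d$ is an analytic condition in the end. It does not hold identically. Thus the rulings of type $d$ in $U$ are dense in the end. Along them, $H=\operatorname{span}(e,w_1,\dots,w_d)$.

\emph{Step 3: $\ker\alpha\cap H=\R T$ at every point far out in the end.} Along a ruling of type $d$ in $U$, regard $\alpha$ as a form $\alpha^t$ on the fixed space $E$. By \eqref{jac},
\[
\alpha^t(w_i,\cdot)=\beta_{Y_i}/(t-t_i)\quad(i\le d),\qquad \alpha^t(w_j,\cdot)=\beta_{Y_j}\quad(j>d).
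\]
Symmetry for all $t$ gives $\alpha^t(w_i,w_k)=0$ if $t_i\ne t_k$, and $\alpha^t(w_i,w_j)=0$ if $i\le d<j$. Hence
\begin{equation}\label{poles}
\alpha^t=\alpha_\infty+\sum_\tau\frac{\alpha_\tau}{t-\tau},
\end{equation}
where $\tau$ runs over the distinct $t_i$. The forms $\alpha_\infty$ and $\alpha_\tau$ are constant. By \eqref{orth} their values lie in mutually orthogonal subspaces.

Let $\gamma$ be the ruling through the given point. It is a limit of such rulings. By orthogonality, the forms in \eqref{poles} are bounded in terms of $|\alpha^{R+1}|$. Passing to a subsequence, we obtain \eqref{poles} at the regular points of $\gamma$, again with mutually orthogonal values.

Let $\mu_\tau$ be the number of $t_i$ that converge to $\tau$, so that $\sum\mu_\tau=d$. The vectors $Y_i(t_i)$ lie in $\ker df$ and have orthonormal images under $dP$. So $\ker df$ has dimension at least $\mu_\tau$ at $\gamma(\tau)$, and $dP$ is injective on it. The singular points of $\gamma$ are isolated by analyticity. Therefore at least $\mu_\tau$ singular values of the map $w\mapsto\alpha^t(w,\cdot)$ tend to infinity as $t\to\tau$. Let $L_\tau\subset E^*$ be the annihilator of $\ker\alpha_\tau$. By \eqref{poles} we conclude that $\dim L_\tau\ge\mu_\tau$.

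Now use flat coordinates at the given point $x=\gamma(t)$, in which $\alpha$ is the Hessian of $f$. For $X\in E$, write $T(x+\delta X)=T+T_\delta$. Then $T_\delta\in H$, and $T_\delta\to0$ as $\delta\to0$ by Step 1. Since $\alpha(T,\cdot)$ vanishes identically,
\[
0=\alpha(T_\delta,\cdot)+\delta\,(\partial_T\alpha)(X,\cdot)+o(\delta).
\]
So $(\partial_T\alpha)(X,\cdot)$ lies in the linear space $\{\alpha(v,\cdot):v\in H\}$. Choose a linear map $C:E\to H$ with $(\partial_T\alpha)(X,\cdot)=-\alpha(CX,\cdot)$. By \eqref{poles} and orthogonality,
\[
\alpha_\tau(CX,\cdot)=\alpha_\tau(X,\cdot)/(t-\tau).
\]
Thus $C^*$ acts on $L_\tau$ as the scalar $1/(t-\tau)$. These scalars are distinct and non-zero. Hence the sum $L$ of the $L_\tau$ is direct, $\dim L\ge d$, and $C^*$ is injective on $L$. Since $C(E)\subset H$, restriction to $H$ is also injective on $L$. By orthogonality, $L$ annihilates $\ker\alpha$. Therefore $\dim(\ker\alpha\cap H)\le m-d=1$.

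\emph{Step 4: the contradiction.} By Step 3, \eqref{orth} and Fact~\ref{cartan}, the span of $\alpha(H,H)$ has dimension at least $d$. On a ruling of type $d$ in $U$, this span is orthogonal to the span of the $\alpha(w_j,w_k)$ with $j,k>d$. The latter has dimension at least $n-1-d$, and the normal space has dimension $n-1$. So the span of $\alpha(H,H)$ has dimension exactly $d$ on a dense set, and hence everywhere.

By Fact~\ref{cartan}, on the far part of a slice $Y\times\{\mathrm{pt}\}$ we have
\[
\alpha|_{H}=\sum_{i=1}^d\omega_i\otimes\omega_i\,A_i,\qquad\omega_i(T)=0.
\]
This set is simply connected, so the $\omega_i$ are globally defined analytic $1$-forms. Let $X_1,\dots,X_d$ be dual to them, and put $X_0=T$. For $j,k\ne1$, the $A_1$-component of the Codazzi equation
\[
(\nabla_{X_j}\alpha)(X_k,X_1)=(\nabla_{X_k}\alpha)(X_j,X_1)
\]
is $\omega_1([X_j,X_k])=0$. So $\ker\omega_1$ is integrable.

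By Proposition~\ref{regline}, each ruling in the slice meets $\partial Y$. So $T$ is transversal to a large sphere $S^d\subset Y$ concentric with $\partial Y$. Since $\omega_1(T)=0$, the restriction of $\omega_1$ to this sphere has no zeros. It defines a real analytic foliation of codimension one on $S^d$. As $d\ge2$, this contradicts Fact~\ref{haef}.
\end{proof}

\section{Embeddedness of ends}

Let $f$ be given by \eqref{rep}, and write $f=\sigma(s,y)+t\xi(s)$. Then $\sigma_s=b\xi$. By Proposition~\ref{direct}, the point $(s,y,0)$ is a cuspidal edge if and only if $b(s,y)\ne0$.

\begin{proof}[Proof of Theorem D]
(1) Since $f$ is proper, it suffices to prove that $f$ is injective outside a compact set. Suppose that $f(s,y,t)=f(\bar s,\bar y,\bar t)$ along a sequence of pairs of distinct points with $|t|\to\infty$. Dividing by $t$ shows that $\xi(s)$ and $\xi(\bar s)$ approach each other in $\R P^{N-1}$. So we may choose representatives with $\bar s\in[0,\ell]$ and $\delta=s-\bar s\to0$.

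Let $\rho$ be the distance from $y$ to $\bar y$ in $F$. The $\xi'(\bar s)$-component of the equation gives $|t\delta|=O(|\delta|+\rho)$. Hence $\delta=O(\rho/|t|)$. The $V_{\bar s}$-component gives
\[
|g(y)-g(\bar y)|=O(|\delta|+|t|\delta^2)=O(\rho/|t|).
\]
Since $g$ is an embedding, $\rho=0$ for large $|t|$. Then $\delta=0$ and $t=\bar t$, a contradiction.

(2) Let $N=2n-1\ge5$. For $k=2,3$ put
\[
\xi(s)=(r_1e^{i\omega s},\,r_2e^{ik\omega s},\,0)\in\C^2\times\R^{N-4},
\]
where $r_1,r_2>0$, $r_1^2+r_2^2=1$ and $\omega^2(r_1^2+k^2r_2^2)=1$. Then $\kappa\ne0$. A parallel frame of $V_s$ consists of the standard basis of $\R^{N-4}$ and the normalization of the vector $(ikr_2e^{i\omega s},-ir_1e^{ik\omega s},0)$, which we take as the first member. Let
\[
g(y)=\delta\,(\cos y_1,\sin y_1,\dots,\cos y_{n-2},\sin y_{n-2}),\qquad\delta>0.
\]

For $k=2$, take $\ell=2\pi/\omega$, $\epsilon=1$, $a=1$ and $\psi=\mathrm{id}$. Here $Q$ is the identity, and $\xi$ is embedded in $\R P^{N-1}$. So the ends are embedded by (1). For small $\delta$ we have $b=1+O(\delta)>0$, so all singular points are cuspidal edges.

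For $k=3$, take $\ell=\pi/\omega$, $\epsilon=-1$ and $a=0$. Here $Q=\operatorname{diag}(-1,1,\dots,1)$, and we let $\psi$ replace $y_1$ by $\pi-y_1$. Since $\epsilon=-1$, the manifold $M$ has only one end.

(3) We use the classical Chebyshev argument, as in \cite{MU}. Let $B(s)$ be either the mean of $b(s,\cdot)$ over $F$, or $b(s,y)$ for a fixed point $y$ of $\psi$. In both cases $B$ is $\ell$-periodic and $\int_0^\ell B\xi\,ds=0$.

Suppose that $B$ has at most $N$ zeros in a period. Since $N$ is odd, $B$ changes sign at $2k\le N-1$ points. Choose $v\ne0$ such that $v\cdot\xi$ vanishes at these points, and vanishes to the even order $N-1-2k$ at one further point. This is possible because these are $N-1$ linear conditions. By convexity, $v\cdot\xi$ has no other zeros and the orders are exact. So $B\,(v\cdot\xi)$ does not change sign and is not identically zero. This contradicts $\int_0^\ell B\xi\,ds=0$.

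Hence $B$ has at least $N+1$ zeros. Since $F$ is connected, $b(s,\cdot)$ has a zero whenever its mean vanishes. Both assertions follow.
\end{proof}

\end{document}
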